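\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{subl}[theo]{Sublemma}
\newtheorem{fac}[theo]{Facts}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pb}{\mathbf P}
\newcommand{\calO}{\mathscr O}
\newcommand{\calF}{\mathscr F}
\newcommand{\calG}{\mathscr G}
\newcommand{\calP}{\mathscr P}
\newcommand{\calA}{\mathscr A}
\newcommand{\calM}{\mathscr M}
\newcommand{\calW}{\mathscr W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title[Double planes violating the Hasse principle]{Double sextics and double octics\\ violating the Hasse principle\\ are Zariski dense in the moduli scheme}
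\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surface of general type, $K3$ surface, Hasse principle, moduli scheme}
\subjclass[2020]{Primary 11G35; Secondary 14G12, 14J28, 14J29, 11N36}

\begin{document}

\begin{abstract}
Over an arbitrary number field, we prove that the counterexamples to the Hasse principle of geometric Picard rank one are Zariski dense in the moduli scheme of surfaces of general type with $c_1^2=2$ and $p_g=3$. The same holds for $K3$ surfaces of degree two.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(T_0,T_1,T_2)$ be a form of degree $2n$ that defines a smooth plane curve. The \emph{double plane}
$$S_F\colon\quad W^2=F(T_0,T_1,T_2)$$
is a smooth, projective, geometrically simply connected surface. For $n=3$, it is a $K3$ surface of degree two. For $n=4$, it is a minimal surface of general type with $c_1^2=2$ and $p_g=3$.

One may ask whether a surface has to be geometrically special in order to violate the Hasse principle. A.-S.~Elsenhans and J.~Jahnel \cite{EJ} showed that this is not so for cubic surfaces: the counterexamples are Zariski dense in the moduli scheme. J.~Jahnel and D.~Schindler \cite{JS} proved the same for del Pezzo surfaces of degree four. They also observed that the $K3$ surfaces obtained from their examples have geometric Picard rank at least six, and so are far from dense.

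Both proofs use the Galois action on a large Picard group. For surfaces of geometric Picard rank one, a Brauer--Manin obstruction can only come from a transcendental class. The first $K3$ surfaces of this kind that violate the Hasse principle are the double sextics over $\Q$ of B.~Hassett and A.~V\'arilly-Alvarado~\cite{HV}. Examples with a class of order three are given in~\cite{BV}.

In this article, we prove Zariski density for double sextics and double octics. To our knowledge, the latter is the first such result for a full moduli space of simply connected surfaces of general type.

Write $\calM_3$ for the moduli scheme of polarized $K3$ surfaces of degree two, and $\calM_4$ for that of minimal surfaces of general type with $c_1^2=2$ and $p_g=3$. They are irreducible of dimensions $19$ and $36$. In both cases, $F\mapsto S_F$ is a dominant rational map from the affine space $V_{2n}$ of ternary forms of degree $2n$ to~$\calM_n$. For $n=4$, see \cite{Ho}.

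\begin{theo}\label{theo1}
Let $K$ be a number field and $n\in\{3,4\}$. Then the surfaces over $K$ that have geometric Picard rank one and violate the Hasse principle define a Zariski dense subset of $\calM_n$.
\end{theo}

This follows from a more precise statement on the defining equations.

\begin{theo}\label{theo2}
Let $K$ be a number field and $n\in\{3,4\}$. Then the forms $F\in V_{2n}(K)$ with the properties below are Zariski dense in $V_{2n}$.

{\rm i)} $S_F$ is smooth and of geometric Picard rank one.

{\rm ii)} $S_F$ has points over all completions of $K$.

{\rm iii)} $S_F(K)=\emptyset$, by the Brauer--Manin obstruction of a transcendental class of order two.
\end{theo}

\begin{rem}[The method]
We write $F$ as a symmetric determinant and use the Clifford invariant of the matrix. Such Brauer classes are well known \cite{vG,HV,IOOV}. The difficulty is that the obstruction can be destroyed by any prime modulo which the matrix has corank two at some point. These primes divide a polynomial of very high degree in the coefficients.

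We vary only one diagonal entry. The critical primes then divide an affine-linear form $\rho$ with values in an \'etale algebra of degree $n(n+1)$, and we need them to split in a quadratic extension. This is the analogue of the condition on $A-B$ in \cite{JS}. However, $\rho$ has only $n(n+1)/2$ variables, which is exactly the limit at which the half-dimensional sieve fails. We get past it by forcing a harmless factor into the algebra, in a way that does not restrict the moduli of the surface.
\end{rem}

\begin{rem}
The method does not reach $n\geq5$. The degree of the algebra grows quadratically with $n$, while the diagonal entry never has more than ten coefficients.
\end{rem}

\section{A family of double planes}

From now on, $n\in\{3,4\}$ and $h:=n-1$. In all our rings, $2$ is invertible. Put
$$(d_1,\ldots,d_{2h}):=\begin{cases}(0,2,2,2)&\text{if }n=3,\\ (1,1,1,1,1,3)&\text{if }n=4.\end{cases}$$
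We consider symmetric $2h\times2h$ matrices whose $(i,j)$-th entry is a ternary form of degree $d_{ij}:=(d_i+d_j)/2$. We split off the last row and column,
$$M=\begin{pmatrix}L&b\\ b^t&c\end{pmatrix},$$
and call $(L,b,c)$ a \emph{triple}. With $L^\#$ the adjugate matrix, put
$$D:=\det L,\qquad F:=(-1)^h\det M=(-1)^h(Dc-b^tL^\#b).$$
The forms $D$, $c$, and $F$ have degrees $n+1$, $n-1$, and $2n$. Let $E$ be the curve $D=0$ and $C$ the curve $F=0$. If $E$ is smooth then $L$ has corank at most one everywhere. The same holds for $C$ and $M$.

We call a quadratic form \emph{nearly split} if it has a hyperbolic subspace of dimension $2h-2$. Zero counts as a square. The following facts are elementary, cf.~\cite{La}.

\begin{fac}\label{facts}
{\rm a)} If $L(x)$ is degenerate and nearly split then it vanishes on a subspace of dimension $h$. Hence $F(x)$ is a square.

{\rm b)} Over a finite field, every form of rank at least $2h-1$ is nearly split. A form over a complete discrete valuation ring is nearly split if its reduction is.

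{\rm c)} Over a field, $\rk M(x)=\rk L(x)+2$ if $b(x)$ is not in the image of $L(x)$. Over any ring, $b(x)=L(x)u$ implies $M(x)\cong L(x)\perp\langle c(x)-u^tL(x)u\rangle$.
\end{fac}

The next two lemmata belong to the classical theory of symmetric determinants~\cite{Be}.

\begin{lem}\label{dominant}
In characteristic zero, the maps $L\mapsto D$ and $M\mapsto F$ are dominant.
\end{lem}

\begin{proof}
We treat $M$, the argument for $L$ being the same. The symmetric matrices of corank at least two have codimension three. So a general $M$ has $F\neq0$ and corank at most one at every point of $\Pb^2$. For such an $M$, consider the complex (cf.~\cite{Jo})
$$0\to\bigoplus_{i<j}\calO(-d_{ij})\to\bigoplus_{i,j}\calO\big(\tfrac{d_j-d_i}2\big)\to\bigoplus_{i\leq j}\calO(d_{ij})\to\calO_C(2n)\to0.$$
Its maps send an alternating matrix $X$ to $XM$, a matrix $X'$ to $MX'+X'^tM$, and a symmetric matrix $\dot M$ to $\Tr(M^\#\dot M)$. Locally, $M$ may be diagonalized with all diagonal entries but one being units, and then exactness is clear.

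On $\Pb^2$, line bundles have no $H^1$. Moreover, $H^2(\calO(-d_{ij}))=0$ for $i<j$, since $d_{ij}\leq2$. Therefore, the last map is surjective on global sections. It is the differential of the determinant, taken modulo $F$. As $\dot M=M$ gives a non-zero multiple of $F$, the differential itself is surjective.
\end{proof}

Write $e_i:=d_{i,2h}\leq2$ for the degree of the $i$-th entry of $b$, and put
$$\textstyle\calF:=\operatorname{coker}\big(L\colon\bigoplus_i\calO(e_i-d_i)\to\bigoplus_i\calO(e_i)\big).$$
The column $b$ defines a section $s_b$ of $\calF$.

\begin{lem}\label{sheaf}
Suppose that $E$ is smooth.

{\rm a)} $\calF$ is an invertible sheaf of degree $n(n+1)$ on $E$. Every global section is of the form $s_b$. One has $s_b=0$ if and only if $b=Ll$ for a column $l$ of forms.

{\rm b)} There is a geometrically connected \'etale double cover $E'\to E$ whose fibre over a point $x$ is obtained by extracting the square root of
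$$\chi(x):=(-1)^{h-1}L^\#_{ii}(x),$$
for any $i$ such that this is non-zero. If $L(x)$ is nearly split then $\chi(x)$ is a square. Over a finite field, the converse holds.
\end{lem}

\begin{proof}
The sheaf $\calF$ is annihilated by $D$ and has one-dimensional fibres on $E$. As $L^\#$ has rank one along $E$, the rule $s_b\otimes s_{b'}\mapsto b^tL^\#b'$ defines an isomorphism $\kappa\colon\calF^{\otimes2}\to\calO_E(2n)$. This gives the degree. The claims on sections follow from the vanishing of $H^1$ on $\Pb^2$.

For the same reason, and since $e_i<n$, the sheaf $\eta:=\calF(-n)$ has no non-zero section. So it has exact order two, even geometrically. Take for $E'$ the curve $(-1)^{h-1}\kappa(t\otimes t)=1$ in the total space of $\eta$. The last assertions hold because $\chi(x)$ is the signed discriminant of the non-degenerate part of $L(x)$.
\end{proof}

The curve $E$ has genus $3$ or $6$. For $s_b\neq0$, we denote by $Z\subset E$ the divisor of $s_b$. By Fact~\ref{facts}.c), it contains all points at which $M$ has corank two.

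\subsection*{Marked triples}
Let $K$ be a number field, and fix a prime $\fp_0\nmid2$ of $K$. Choose monic polynomials $f_2=X^2-a$ and $f_3$ in $\calO_K[X]$, of degrees two and three, that are irreducible modulo $\fp_0$. Let $A:=K(\theta)$, for $\theta$ a root of $f_h$, and put
$$\xi:=(\theta,1,0)\ \text{ if }n=3,\qquad\xi:=(1,\theta,\theta^2)\ \text{ if }n=4.$$
This defines a closed point $Y\in\Pb^2_K$ of degree $h$. We introduce a $K$-vector space $\calG$ and a homogeneous polynomial map $g\mapsto L_g$ on it.

For $n=3$, $\calG$ is the space of all $L$ whose lower right $2\times2$ block vanishes at $\xi$, and $L_g:=g$.

For $n=4$, $\calG$ is the space of quadruples $g=(l_1,\ldots,l_4)$ of linear forms on $A^5$. We let $L_g$ be the unique symmetric matrix of linear forms over $K$ such that $L_g(\xi)$ is the Gram matrix of $l_1l_2+l_3l_4$.

In both cases, $L_g(\xi)$ vanishes on a subspace of dimension $h$. Hence it is degenerate, and nearly split if its corank is one. We call $(g,b,c)$ a \emph{marked triple} if $b(\xi)$ is in the image of $L_g(\xi)$, and apply all our notation to $(L_g,b,c)$. For $E$ smooth, being marked means that $s_b$ vanishes at $Y$. Note that $b\mapsto b(\xi)$ is surjective onto $A^{2h-1}$.

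\begin{prop}\label{family}
The marked triples for which $E$ and $C$ are smooth form a $K$-rational variety $\calP$. The $\GL_3$-translates of the associated forms $F$ are Zariski dense in $V_{2n}$.
\end{prop}

\begin{proof}
Over the open subset of $\calG$ on which $E$ is smooth, the marked triples form a vector bundle. As $\calP$ is open in this bundle, it suffices to prove the second assertion.

Take a general triple over $\overline K$. By Lemma~\ref{dominant}, its form $F$ is general, and $E$ and $C$ are smooth. As $\calF$ is very ample, $Z$ consists of $n(n+1)$ distinct points, not all on a line. After a linear change of coordinates, $Z$ contains $Y_{\overline K}$.

For $n=4$, we are done, since every form of rank four over $\overline K$ is a sum of two products. For $n=3$, we may assume $L_{11}\neq0$. At each of the two points of $Y_{\overline K}$, the form $L$ then vanishes on a plane $y_1=\alpha y_2+\beta y_3$. Interpolate the values of $\alpha$ and $\beta$ by linear forms in $T_0,T_1,T_2$. The substitution $y_1\mapsto y_1+\alpha y_2+\beta y_3$ preserves $F$ and produces a marked triple.
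\end{proof}

\begin{lem}\label{star}
There is some $g_*\in\calG$ such that $L_{g_*}(x)$ is nearly split for every $x\neq0$, over every extension field of $K$. At every real place, $\det L_{g_*}$ takes both signs.
\end{lem}

\begin{proof}
For $n=3$ and $n=4$, respectively, take
$$\begin{pmatrix}0&T_0&T_1\\T_0&0&T_2^2\\T_1&T_2^2&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&0&T_0&T_1\\0&0&T_0&T_1&T_2\\0&T_0&T_1&T_2&0\\T_0&T_1&T_2&0&0\\T_1&T_2&0&0&0\end{pmatrix}.$$
In the first matrix, each non-zero entry gives a hyperbolic plane. In the second, a hyperbolic subspace is spanned by the basis vectors with indices $1,2,3,4$ if $T_0\neq0$, with indices $2,3,4,5$ if $T_2\neq0$, and with indices $1,2,4,5$ otherwise.

The determinants are $2T_0T_1T_2^2$ and $T_1(T_1^2-T_0T_2)(T_1^2-3T_0T_2)$. The first matrix lies in $\calG$. The second is degenerate and nearly split at $\xi$, so it is of the form $L_{g_*}$.
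\end{proof}

We call $g$ \emph{mild} if $D\neq0$, if $L_g$ has corank at most two at every geometric point of $\Pb^2$, and if it has corank one at every geometric point of $Y$. This is an open condition.

\begin{lem}\label{mild}
The elements that are not mild form a closed cone of codimension at least two in $\calG$.
\end{lem}

\begin{proof}
We work over $\overline K$.

\emph{First case.} $n=3$. The values of $D$ at two general points are coprime polynomials on $\calG$. The matrices that vanish at some point form a closed subset of the hyperplane $L_{11}=0$, which does not contain $g_*$. Finally, corank at least two at a point of $Y$ means that $L_{12}$ and $L_{13}$ both vanish there.

\emph{Second case.} $n=4$. Choose coordinates such that $Y$ consists of the three vertices. Then $g$ is a triple of $4\times5$ matrices, and $L_g=T_0L_0+T_1L_1+T_2L_2$. We may discard the locus, of codimension two, where one of the three matrices has rank less than four. Then $g\mapsto(L_0,L_1,L_2)$ maps, with fibres of constant dimension, onto the $42$-dimensional variety of triples of forms of rank four.

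The symmetric $5\times5$ matrices of rank at most two depend on $9$ parameters. So the triples having a non-trivial linear combination of rank at most two depend on at most $14+14+2+9=39$ parameters. Further, let $y$ span the kernel of $L_0$. The coefficients of $T_0^4T_1$ and $T_0^4T_2$ in $D$ are non-zero multiples of $y^tL_1y$ and $y^tL_2y$. Their vanishing imposes two independent conditions.
\end{proof}

\section{The Clifford invariant as a Brauer class}

Consider a triple over a local field $K_\nu$. We call it \emph{neutral} if $M(x)$ is nearly split for every non-zero $x\in K_\nu^3$. We call it \emph{obstructing} if, for every such $x$, either $F(x)$ is a non-square or $L(x)$ has an anisotropic subspace of dimension $h+1$.

Both requirements are open in the pair formed by the triple and $x$. As $\Pb^2(K_\nu)$ is compact, the neutral triples form an open set, and so do the obstructing ones. It is also an open condition that $F$ represents a non-zero square.

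\begin{prop}\label{BM}
Let $(L,b,c)$ be a triple over $K$ such that $C$ is smooth. Suppose that it is obstructing at $\fp_0$ and neutral at all other non-complex places. Then there is a class $\alpha\in\Br(S_F)[2]$ that has invariant $\frac12$ at every point of $S_F(K_{\fp_0})$ and invariant $0$ at all other local points. In particular, $S_F(K)=\emptyset$.
\end{prop}

\begin{proof}
Over the function field of $S_F$, the form $M$ has trivial signed discriminant. Its Clifford invariant $\alpha$ is therefore unchanged by scaling, and independent of the affine chart used to dehomogenize $M$.

Over the local ring of any point of $S_F$, the form $M$ has a unimodular subform $\varphi_0$ of dimension $2h-1$. Let $\varphi:=\varphi_0\perp\langle(-1)^h\det\varphi_0\rangle$. This form is unimodular, has trivial signed discriminant, and is generically isometric to $M$. Thus $\alpha$ is unramified everywhere, and $\alpha\in\Br(S_F)$ by purity.

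The value of $\alpha$ at a local point above $x$ is the Clifford invariant of $\varphi(x)$. If $F(x)\neq0$ then $\varphi(x)\cong M(x)$. Otherwise, $\varphi_0(x)$ is the non-degenerate part of $M(x)$. In either case, every non-degenerate subform of $M(x)$ embeds into $\varphi(x)$.

At a neutral place, $\varphi(x)$ is nearly split with trivial signed discriminant, hence hyperbolic. At $\fp_0$, it has an anisotropic subspace of dimension $h+1$ and is not hyperbolic. Forms over a $p$-adic field are classified by dimension, discriminant, and Clifford invariant \cite[Chapter~VI]{La}, so the invariant is $\frac12$. A $K$-rational point would now contradict the reciprocity law for $\Br(K)$.
\end{proof}

\section{Large primes}\label{large}

In this section, $\fp$ is a prime of $K$, $\calO$ is the ring of integers of $K_\fp$, $\pi$ is a uniformizer, and $\F_q$ is the residue field. A bar denotes reduction. We suppose that $\fp$ is \emph{large}, i.e., that $q$ exceeds a bound depending only on $K$ and $f_h$. In particular, $q$ is odd and $\calO[X]/(f_h)$ is \'etale over $\calO$.

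\begin{prop}[Mild reduction]\label{badred}
Let $g$ be defined over $\calO$ and have mild reduction. Then there is a neutral marked triple $(g,b,c)$ over $\calO$ such that $F$ represents a non-zero square.
\end{prop}

\begin{proof}
The cokernel of $L_g(\xi)$ is free of rank one over $\calO[X]/(f_h)$, and the integral columns $b$ map onto it. Therefore, every marked triple $(\overline g,\overline b,\overline c)$ lifts to a marked triple $(g,b,c)$. Choose such a pair $(\overline b,\overline c)$ uniformly at random, and let $x\in\Pb^2(\F_q)$.

If $x\notin\overline Y$ then $(\overline b(x),\overline c(x))$ is uniformly distributed. Indeed, $\overline Y$ is cut out by conics, and we may add any quadratic form vanishing on $\overline Y$ to a quadratic entry of $\overline b$. For $n=3$, the linear entry is unconstrained, because the kernel of $\overline L_g(\xi)$ is contained in $y_1=0$.

If $x\in\overline Y$ or $\overline D(x)\neq0$ then $\overline L_g(x)$ is nearly split. At each of the remaining $O(q)$ points, $\overline L_g(x)$ has corank one or two. In both cases, Fact~\ref{facts}.c) shows that $\rk\overline M(x)<2h-1$ has probability at most $q^{-2}$. So the lifted triple is neutral with probability $1-O(1/q)$.

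On the other hand, at a fixed point with $\overline D(x)\neq0$, the value $\overline F(x)$ is a non-zero square with probability $(q-1)/2q$. For $q$ large, both events occur together.
\end{proof}

Suppose next that $g$ is defined over $\calO$ and that $\overline E$ is smooth. Write $L=L_g$. The sheaf $\calF$ and the \'etale cover $E'$ are then defined over $\calO$. If $b$ is integral and $s_{\overline b}\neq0$ then the zero scheme of $s_b$ is $\Spec R$, for a finite flat $\calO$-algebra $R$ of rank $n(n+1)$. Represent its embedding into $\Pb^2$ by a unimodular vector $P\in R^3$, choose $u\in R^{2h-1}$ with $L(P)u=b(P)$, and put
\begin{equation}\label{rho}
\rho(c):=c(P)-u^tL(P)u.
\end{equation}
This is independent of $u$. Replacing $P$ by $\lambda P$ multiplies it by $\lambda^{n-1}$.

\begin{prop}[Good reduction]\label{goodred}
Suppose that $g$ is defined over $\calO$ and that $\overline E$ is smooth.

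{\rm a)} For all $b$ and $c$ over $K_\fp$, one has $S_F(K_\fp)\neq\emptyset$.

{\rm b)} Let $b$ and $c$ be integral with $s_{\overline b}\neq0$. Assume that $\chi$ is a square at every $\F_q$-point of $\Spec R$ at which $\rho(c)$ vanishes. Then the triple is neutral.

{\rm c)} For every $b$ over $K_\fp$ with $s_b\neq0$, there is some $c$ over $K_\fp$ making the triple neutral.

{\rm d)} There is a non-empty open set of integral marked columns $b$, with $s_{\overline b}\neq0$, that have the following property. One local factor $R_1$ of $R$ is the unramified quadratic extension of $\calO$, and $\chi$ is a non-square in its residue field. Moreover, there are $c^+$ and $c^-$, both giving neutral triples, such that $\rho(c^+)$ is a unit, while $\rho(c^-)$ is a uniformizer in $R_1$ and a unit in the other factors.
\end{prop}

\begin{proof}
a) By Weil's bound, $\overline{E'}$ has an $\F_q$-point. Lift its image to $x\in E(\calO)$. Then $L(x)$ is degenerate and nearly split, so Fact~\ref{facts}.a) applies.

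b) Let $x\in\Pb^2(\F_q)$. By Fact~\ref{facts}.c), $\rk\overline M(x)\geq2h-1$, unless $x$ is a point of $\Spec R$ at which $\rho(c)$ vanishes. In that case, $\overline L(x)$ is nearly split by assumption.

c) Consider the $\calO$-module of integral columns $b$ modulo those of the form $Ll$. By Lemma~\ref{sheaf}.a) and Riemann--Roch, its two fibres have the same dimension, so it is free. We may therefore write $b=Ll+\pi^mb'$ with $m\in\Z$, $b'$ integral, and $s_{\overline{b'}}\neq0$. For $q>20$, there is an integral $c'$ such that $\rho(c')$, formed with $b'$, vanishes at no $\F_q$-point. By~b), $(L,b',c')$ is neutral. Put
$$c:=l^tLl+2\pi^ml^tb'+\pi^{2m}c'.$$
The matrices of $(L,b,c)$ and $(L,b',c')$ are congruent at every point.

d) By Weil's bound, only about half of the points of $\overline E(\F_{q^2})$ lift to $\overline{E'}(\F_{q^2})$. Take one that does not. It defines a closed point $x_1\notin\overline Y$ of degree two.

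The sheaf $\overline\calF(-\overline Y-2x_1)$ has degree $n^2-3$ and is non-special. Hence some section of $\overline\calF(-\overline Y)$ has a simple zero at $x_1$. As in the proof of Proposition~\ref{badred}, it comes from an integral marked column. We take all such columns. For them, the factor $R_1$ at $x_1$ satisfies $R_1/\pi R_1\cong\F_{q^2}$, as required.

Any three distinct geometric points impose independent conditions on forms of degree at least two, and $R$ has at most $20$ maximal ideals. For $q>20$, we can thus choose $c^+$ with $\rho(c^+)$ a unit, and $c^-$ with $\rho(c^-)$ vanishing at $x_1$ but at no other closed point. Adding to $c^-$ a multiple of $\pi$, if necessary, makes $\rho(c^-)$ a uniformizer in $R_1$. As $x_1$ is not an $\F_q$-point, both triples are neutral by~b).
\end{proof}

\section{The obstructing prime}

\begin{prop}\label{obstr}
Over $K_{\fp_0}$, there is an obstructing marked triple such that $F$ represents a non-zero square.
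\end{prop}

\begin{proof}
Let $\calO$ be the ring of integers of $K_{\fp_0}$ and $\pi$ a uniformizer. We use that $\varphi_1\perp\pi\varphi_2$ is anisotropic whenever $\varphi_1$ and $\varphi_2$ are unimodular with anisotropic reductions. The curves $E$ and $C$ are not required to be smooth.

\emph{First case.} $n=3$. The form $Q:=T_0^2-aT_1^2+\pi T_2^2$ is anisotropic and vanishes at $\xi$. Hence
$$L:=\operatorname{diag}(1,Q,-aQ),\qquad b:=0,\qquad c:=-a\pi Q$$
is a marked triple, with $F=a^2\pi Q^3$. If $F(x)$ is a square then $Q(x)$ has odd valuation, and $L(x)$ is anisotropic. Finally, $F(0,0,1)=a^2\pi^4$.

\emph{Second case.} $n=4$. We combine two $3\times3$ blocks whose determinants reduce to products of conjugate lines.

Let $w_0,w_1,w_2$ be the basis of $\calO[\theta]$ that is dual to $1,\theta,\theta^2$ under the trace form. Let $L'$ be the Gram matrix of
$$y\mapsto\Tr\big((T_0w_0+T_1w_1+T_2w_2)\,y^2\big)$$
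on $\calO[\theta]$. As $\calO[\theta]$ is the unramified cubic extension of $\calO$, the form $L'(x)$ is unimodular for every primitive $x\in\calO^3$. By duality, $\sum_i\theta^i\sigma(w_i)=0$ for the two non-trivial automorphisms $\sigma$. Thus $L'(\xi)$ has rank one.

For the second block, put $f:=f_2f_3$ and
$$B:=\begin{pmatrix}T_0&T_1\\T_1&T_2\end{pmatrix},\qquad G:=\prod_{f(e)=0}(T_0e^2-2T_1e+T_2).$$
Choose a column $\beta=(\beta_1,\beta_2)^t$ of quadratic forms over $\calO$ such that
$$\beta_2(1,X,X^2)-X\beta_1(1,X,X^2)=f(X).$$
The quintic forms $\beta^tB^\#\beta$ and $G$ both take the value $f(X)^2$ at $(1,X,X^2)$. Therefore, $\beta^tB^\#\beta-G=c_0\det B$ for a cubic form $c_0$ over $\calO$. For a unit $\mu$, set
$$L:=\operatorname{diag}(\pi L',B),\qquad b:=(0,0,0,\beta_1,\beta_2)^t,\qquad c:=c_0+\pi\mu T_0^3.$$
Then
$$F=\pi^3\det L'\cdot(G-\pi\mu T_0^3\det B).$$

The form $L(\xi)$ has rank two, so $L=L_g$ for some $g$. The kernel of $B(\xi)$ is spanned by $(-\theta,1)^t$, which is orthogonal to $\beta(\xi)$ since $f(\theta)=0$. Thus the triple is marked.

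Let $x\in\calO^3$ be primitive. If $G(x)$ is a unit then $F(x)$ has valuation three and is a non-square. Otherwise, the non-zero polynomial $\overline x_0X^2-2\overline x_1X+\overline x_2$ has a root in common with $\overline f_2\overline f_3$, and so is a multiple of $\overline f_2$. Then $\overline x$ is proportional to $(1,0,-\overline a)$, and $B(x)$ is unimodular with anisotropic reduction. The reduction of $L'(x)$, being non-degenerate and ternary, contains an anisotropic plane. Hence $L(x)$ has an anisotropic subspace of dimension four. This shows that the triple is obstructing.

Finally, $F(1,0,-a)=\pi^4\mu a\det L'(1,0,-a)$ is a non-zero square for a suitable $\mu$.
\end{proof}

\section{The main result}

We need two auxiliary statements. The first is standard.

\begin{subl}\label{line}
Let $\calW\subset\Pb^m_{\calO_K}$ be a closed subscheme whose generic fibre has codimension at least two. Let $\Sigma$ be a finite set of places containing every prime modulo which all rational points lie on $\calW$. Then the points of $\Pb^m(K)$ that avoid $\calW$ modulo every prime outside $\Sigma$ are dense in $\prod_{\nu\in\Sigma}\Pb^m(K_\nu)$.
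\end{subl}

\begin{proof}
Choose $x\in\Pb^m(K)$, outside $\calW$, close to given points at $\Sigma$. Let $\Sigma'$ be the finite set of primes outside $\Sigma$ modulo which $x$ lies on $\calW$. By weak approximation, there is a point $x'$ that avoids $\calW$ modulo the primes in $\Sigma'$, and such that the line through $x$ and $x'$ misses the generic fibre of $\calW$. The closure of this line meets $\calW$ above a finite set $\Sigma''$ of primes. Take a point on the line that is close to $x'$ at $\Sigma'$ and close to $x$ at the other places in $\Sigma\cup\Sigma''$.
\end{proof}

The second is an application of H.~Iwaniec's half-dimensional sieve \cite{Iw}. The use of a parity condition to remove the last prime factor is a standard feature of that sieve. Our estimate of the remainder follows the lattice point arguments of \cite{Da} and \cite{Ma}.

Let $N$ be a number field and $\chi\in N^*$ a totally positive non-square. Let $\Gamma\subset N$ be a free $\Z$-module of rank $k\geq2$, let $r_0\in N$, and let $\Sigma$ be a finite set of prime numbers containing all $p\leq2[N:\Q]$. We call a prime of $N$ \emph{bad} if it does not lie above $\Sigma$ and is inert in $N(\sqrt\chi)$.

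\begin{lem}\label{sieve}
Assume that $[N:\Q]<2k$, and that the following hold.

{\rm i)} At the primes not above $\Sigma$, $\chi$ is a unit and $r_0+\Gamma$ is integral.

{\rm ii)} If $\fa$ is a product of distinct primes above one $p\notin\Sigma$ then the image of $\Gamma$ in $\calO_N/\fa$ has at least $\min(\#\calO_N/\fa,\,p^2)$ elements.

{\rm iii)} Every $r\in r_0+\Gamma$ is non-zero, and the product of the Hilbert symbols $(\chi,r)_\fP$ over the primes $\fP$ above $\Sigma$ is $1$.

Then some $r\in r_0+\Gamma$ is divisible by no bad prime.
\end{lem}

\begin{proof}
Identify $\Gamma$ with $\Z^k$. For $H$ large, put $\calA:=r_0+(\Gamma\cap[-H,H]^k)$. For $m$ square-free and prime to $\Sigma$, let $\calA_m$ be the set of $r\in\calA$ that have a bad prime factor above every $p\mid m$. The condition at $p$ depends only on $r-r_0$ modulo $p\Gamma$. Its density $\omega(p)$ therefore extends to a multiplicative function, and we write
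$$\#\calA_m=\omega(m)(2H)^k+R_m.$$

\emph{First step.} The densities.

By ii), $\omega(p)\leq[N:\Q]/p\leq\frac12$ and $\omega(p)=\nu(p)/p+O(p^{-2})$, where $\nu(p)$ is the number of bad primes of norm $p$. Mertens' theorem for $N$ and $N(\sqrt\chi)$ gives
$$\prod_{w\leq p<z}(1-\omega(p))^{-1}=\Big(\frac{\log z}{\log w}\Big)^{1/2}\Big(1+O\Big(\frac1{\log w}\Big)\Big),$$
where $\omega(p):=0$ for $p\in\Sigma$. So the sieve problem has dimension $\frac12$.

\emph{Second step.} The remainders.

Put $\Delta:=H^{k-1/4}$. By inclusion and exclusion, $\#\calA_m$ is a signed sum of the numbers $\#\{r\in\calA:\fa\mid r\}$. Here, $\fa$ runs through the square-free products of bad primes whose residue characteristics are exactly the prime factors of $m$. For all $m<\Delta$ together, $O(\Delta H^\varepsilon)$ ideals occur.

The set of $\gamma\in\Gamma$ with $\fa\mid r_0+\gamma$ is empty or a coset of the lattice $\{\gamma\in\Gamma:\fa\mid\gamma\}$. Let $\lambda_\fa$ be the length of a shortest non-zero vector of that lattice. Counting in a reduced basis, one sees that the number of points of a coset in $[-H,H]^k$ differs from the expected one by
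$$O\big(1+(H/\lambda_\fa)^{k-1}\big),$$
uniformly in $\fa$. If $\lambda_\fa\leq t\leq2H$ then $\fa$ divides one of $O(t^k)$ non-zero elements of $\Gamma$, each of which has $O(H^\varepsilon)$ ideal divisors prime to $\Sigma$. So there are $O(H^\varepsilon\min(t^k,\Delta))$ such ideals. Summing over dyadic ranges for $\lambda_\fa$, and using $\min(t^k,\Delta)\,t^{1-k}\leq\Delta^{1/k}$, we find
$$\sum_{m<\Delta}|R_m|\ll H^{2\varepsilon}\big(\Delta+H^{k-1}\Delta^{1/k}\big)\ll H^{k-1/(4k)+2\varepsilon}.$$

\emph{Third step.} Sifting.

Put $z:=H^{k-1/3}$. In dimension $\frac12$, the lower bound sieve (\cite{Iw}, or \cite[Theorem~11.13]{FI}) says that the number of elements of $\calA$ lying in no $\calA_p$, for $p<z$, is at least
$$(2H)^k\prod_{p<z}(1-\omega(p))\cdot\Big(\phi\Big(\frac{\log\Delta}{\log z}\Big)+o(1)\Big)-\sum_{m<\Delta}|R_m|,$$
where $\phi(t)>0$ for all $t>1$. The argument of $\phi$ is a constant greater than one, and the product is $\gg(\log H)^{-1/2}$. So, for $H$ large, such an element $r$ exists.

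Every bad prime factor of $r$ has norm at least $z$. The part prime to $\Sigma$ of the norm of $r$ is $O(H^{2k-1})$, which is less than $z^2$. Hence $r$ has at most one bad prime factor, counted with multiplicity. By iii) and the positivity of $\chi$, Hilbert reciprocity says that the number of bad prime factors is even. So it is zero.
\end{proof}

We can now construct the counterexamples. For thin sets, we refer to \cite[Chapter~3]{Se}.

\begin{theo}\label{main}
Consider the triples in $\calP(K)$ that are obstructing at $\fp_0$, neutral at all other non-complex places, and such that $S_F$ has points everywhere locally. They form a subset of $\calP(K)$ that is not thin.
\end{theo}

\begin{proof}
Given a thin subset of $\calP(K)$, we construct a triple outside it. We choose $g$, $b$, and $c$, in this order.

\emph{First step.} Local conditions.

Identify a dense open subset of $\calP$ with an open subset of an affine space. There, the thin set is contained in the union of a proper closed subset and the images of the $K$-points of finitely many geometrically irreducible covers of degree at least two. For each cover, there are infinitely many primes modulo which its image misses a fixed positive proportion of all residue classes \cite[Theorem~3.6.2]{Se}. We can therefore avoid the thin set by prescribing residue classes modulo finitely many large primes different from $\fp_0$. We use at least one prime, and only classes for which $\overline E$ and $\overline C$ are smooth. The triples in these classes are neutral by Fact~\ref{facts}.b). Their forms $F$ represent non-zero squares, by the Lang--Weil estimate.

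Let $\Sigma_0$ be a finite set containing these primes, $\fp_0$, and all primes that are not large in the sense of Section~\ref{large}. Enlarge it so that Sublemma~\ref{line} applies to the non-mild locus in $\Pb(\calG)$, cf.~Lemma~\ref{mild}. For each $\fp\in\Sigma_0$, we fix a marked triple over $K_\fp$:
\begin{itemize}
\item at the primes just chosen, one in the prescribed class;
\item at $\fp_0$, the one from Proposition~\ref{obstr};
\item otherwise, $(g_*,0,c)$, with $c$ such that $F$ represents a non-zero square.
\end{itemize}
Choose a neighbourhood $U_\fp\times V_\fp\times W_\fp$ of this triple on which the relevant open properties persist. As $b\mapsto b(\xi)$ is surjective, we may shrink $U_\fp$ so that, for every $g\in U_\fp$, the set $V_\fp$ contains a column that is marked for $g$.

For $\sigma$ a real place, let $U_\sigma$ be a neighbourhood of $g_*$ on which $L_g(x)$ is nearly split for all real $x\neq0$, and on which $D$ takes both signs.

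\emph{Second step.} Construction of $g$.

By Sublemma~\ref{line}, and weak approximation for a scalar factor, there is some $g\in\calG$ that lies in all the $U_\fp$ and $U_\sigma$, and of which, for every $\fp\notin\Sigma_0$, a scalar multiple has mild reduction. Put $L:=L_g$. The curve $E$ is smooth.

Let $\Sigma_1$ consist of $\Sigma_0$ and the primes at which $g$ is not integral or $\overline E$ is not smooth. Multiplying $M$ by a constant affects neither neutrality nor the square classes of the values of $F$. So, for $\fp\in\Sigma_1\setminus\Sigma_0$, Proposition~\ref{badred} yields an open set $V_\fp\times W_\fp$, containing a marked pair $(b,c)$, on which the triple is neutral and $F$ represents a non-zero square.

\emph{Third step.} Construction of $b$.

Fix a prime $\fr\notin\Sigma_1$, and let $V_\fr$ be the open set from Proposition~\ref{goodred}.d). The marked columns form a $K$-vector space that maps onto $H^0(E,\calF(-Y))$. This linear system has no base points, so its universal divisor is irreducible. Hilbert's irreducibility theorem, with weak approximation \cite[Theorem~3.5.3]{Se}, provides a marked column $b$ that lies in $V_\fp$ for all $\fp\in\Sigma_1\cup\{\fr\}$ and satisfies
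$$Z=Y+\Spec N,\qquad N\text{ a field},\qquad[N:K]=n(n+1)-h=n^2+1.$$

Represent the point $\Spec N$ by $P\in N^3$. Put $\chi:=\chi(P)\in N^*$, and define $\rho(c)\in N$ by formula~(\ref{rho}). By the choice of the sets $U_\sigma$, the element $\chi$ is totally positive. The factor $R_1$ at $\fr$ does not belong to $Y$, since $L$ is nearly split there. Hence it defines a prime of $N$ that is inert in $N(\sqrt\chi)$. In particular, $\chi$ is a non-square.

\emph{Fourth step.} Construction of $c$.

Let $\Lambda$ be the lattice of forms of degree $n-1$ over $\calO_K$, and $\Gamma_0:=\{c(P):c\in\Lambda\}$. A non-zero form of this degree meets $E$ in a divisor of degree $n^2-1$, and so cannot vanish at $P$. Thus $\Gamma_0$ has rank $k=\frac{n(n+1)}2[K:\Q]$, and
$$[N:\Q]=(n^2+1)[K:\Q]<2k.$$

Fix $0\neq\gamma_0\in\Gamma_0$. The set $\gamma_0^{-1}\Gamma_0$ generates $N$ over $\Q$. For almost all $p$, it therefore generates the $\Z_p$-algebra $\calO_N\otimes\Z_p$, and $\gamma_0$ is a unit there. For such $p$, condition~ii) of Lemma~\ref{sieve} holds for $\Gamma_0$. Indeed, if the image of $\Gamma_0$ in $\calO_N/\fa$ is just $\F_p\gamma_0$ then $\calO_N/\fa=\F_p$.

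Choose a finite set $\Sigma$ of prime numbers containing the exceptions, all $p\leq2[N:\Q]$, and the primes below $\Sigma_1\cup\{\fr\}$. We also require that, away from $\Sigma$, the vectors $b$ and $u$ be integral, $P$ be unimodular, $\chi$ be a unit, and the zero scheme of $s_b$ be finite \'etale.

For each prime $\fp$ of $K$ above $\Sigma$, we have a non-empty open set $W_\fp$ of admissible forms $c$. For $\fp\in\Sigma_1$, it was defined above. For $\fp=\fr$, it is a neighbourhood of $c^+$ or of $c^-$. For the others, it is provided by Proposition~\ref{goodred}.c). After shrinking $W_\fp$, the element $\rho(c)$ is invertible in $N\otimes_KK_\fp$ and has constant square class on $W_\fp$. Thus
$$\epsilon_\fp:=\prod_{\fP\mid\fp}(\chi,\rho(c))_\fP$$
is constant on $W_\fp$. The extension $N(\sqrt\chi)/N$ is unramified above $\fr$, because $E'\to E$ is \'etale over the integers of $K_\fr$. So $c^+$ and $c^-$ give opposite values of $\epsilon_\fr$. We choose between them such that $\prod_\fp\epsilon_\fp=1$.

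By the Chinese remainder theorem, there is a form $c_1$ that lies in all the $W_\fp$ and is integral away from $\Sigma$. For a suitable product $m$ of powers of primes in $\Sigma$, the whole of $c_1+m\Lambda$ has these properties. Lemma~\ref{sieve} applies to $r_0:=\rho(c_1)$ and $\Gamma:=m\Gamma_0$. It yields $c\in c_1+m\Lambda$ such that $\rho(c)$ has no bad prime factor.

\emph{Fifth step.} Verification.

By the first step, $(g,b,c)$ lies in $\calP(K)$ and outside the thin set. It is obstructing at $\fp_0$, and neutral at the real places and at the other primes above $\Sigma$.

Let $\fp$ be any remaining prime. An $\F_q$-point of $\Spec R$ comes from a prime of $A$ or of $N$. In the first case, $L$ is nearly split there, so $\chi$ is a square. In the second, $\rho(c)$ vanishes only if the prime splits in $N(\sqrt\chi)$. So the triple is neutral by Proposition~\ref{goodred}.b).

Finally, $S_F$ has local points at the primes in $\Sigma_1$ by construction, and at all other primes by Proposition~\ref{goodred}.a). At a real place, $D$ has a non-trivial zero, and Fact~\ref{facts}.a) applies.
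\end{proof}

\section{Zariski density in the moduli scheme}

\begin{proof}[Proof of Theorem~\ref{theo2}]
A very general double plane with $n\geq3$ has Picard rank one \cite{Bu}. By Proposition~\ref{family}, the same is true for the geometric generic fibre of the family of surfaces $S_F$ over $\calP$. In a smooth projective family over a number field, the rational points of the base at which the geometric Picard rank exceeds the generic one form a thin set (\cite[Th\'eor\`eme~5.2]{An}, cf.~\cite[Section~8]{MP}).

Remove this thin set from the set in Theorem~\ref{main}. What remains is not thin, and hence Zariski dense in $\calP$. By Proposition~\ref{BM}, the corresponding surfaces violate the Hasse principle because of the class $\alpha$. For them, the geometric Picard group is $\Z$, with trivial Galois action. Hence all algebraic Brauer classes are constant, and $\alpha$ is transcendental. So these surfaces satisfy i), ii), and iii).

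The three properties are invariant under $\GL_3(K)$, which is Zariski dense in $\GL_3$. The closure of the set of forms having them thus contains all $\GL_3$-translates of the image of $\calP$. By Proposition~\ref{family}, it is $V_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
The map $F\mapsto S_F$ to $\calM_n$ is dominant. It therefore sends the dense set of Theorem~\ref{theo2} to a dense subset of $\calM_n$.
\end{proof}

\begin{thebibliography}{IOOV}

\bibitem[An]{An} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Be]{Be} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem[BV]{BV} J.~Berg and A.~V\'arilly-Alvarado, \emph{Odd order obstructions to the Hasse principle on general K3 surfaces}, Math. Comp. 89 (2020).

\bibitem[Bu]{Bu} A.~Buium, \emph{Sur le nombre de Picard des rev\^etements doubles des surfaces alg\'ebriques}, C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983).

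\bibitem[Da]{Da} S.~Daniel, \emph{On the divisor-sum problem for binary forms}, J. reine angew. Math. 507 (1999).

\bibitem[EJ]{EJ} A.-S.~Elsenhans and J.~Jahnel, \emph{Cubic surfaces violating the Hasse principle are Zariski dense in the moduli scheme}, Adv. Math. 280 (2015).

\bibitem[FI]{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, AMS Colloquium Publications 57, 2010.

\bibitem[vG]{vG} B.~van Geemen, \emph{Some remarks on Brauer groups of K3 surfaces}, Adv. Math. 197 (2005).

\bibitem[HV]{HV} B.~Hassett and A.~V\'arilly-Alvarado, \emph{Failure of the Hasse principle on general K3 surfaces}, J. Inst. Math. Jussieu 12 (2013); arXiv:1110.1738.

\bibitem[Ho]{Ho} E.~Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976).

\bibitem[IOOV]{IOOV} C.~Ingalls, A.~Obus, E.~Ozman, and B.~Viray, \emph{Unramified Brauer classes on cyclic covers of the projective plane}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

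\bibitem[Iw]{Iw} H.~Iwaniec, \emph{The half dimensional sieve}, Acta Arith. 29 (1976).

\bibitem[JS]{JS} J.~Jahnel and D.~Schindler, \emph{Del Pezzo surfaces of degree four violating the Hasse principle are Zariski dense in the moduli scheme}, arXiv:1411.2397.

\bibitem[Jo]{Jo} T.~J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. 53 (1978).

\bibitem[La]{La} T.\,Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, AMS, 2005.

\bibitem[MP]{MP} D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. 161 (2012).

\bibitem[Ma]{Ma} J.~Maynard, \emph{Primes represented by incomplete norm forms}, Forum Math. Pi 8 (2020).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\end{thebibliography}

\end{document}
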